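# Generalized flows over time: an FPTAS for arbitrary gains that meets the deadline

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Chen, Gao, Jiang, Ma and Yang recently proved that the generalized maximum flow over time problem is NP-hard. They also gave an approximation scheme that requires a lossy network and exceeds the time horizon by a factor $1+\varepsilon$. We remove both restrictions: the problem has a fully polynomial-time approximation scheme (FPTAS) for arbitrary gains, with the horizon respected exactly. We also show that intermediate storage can be eliminated from any flow without changing the total flow on any arc. This answers their open question on minimum-cost flows. Finally, we extend their storage-free approximation scheme to arbitrary gains.

## 1. Introduction

### The model

We use the model of [1]. A directed graph $(V,A)$ has $n$ nodes and $m$ arcs. The source $s$ has no entering arcs and the sink $d$ has no leaving arcs. All other nodes are *intermediate*.

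Arc $a$ has a rational capacity $u_a>0$, a rational gain $\gamma_a>0$ and an integer transit time $\tau_a\ge0$. The horizon $T$ is a positive integer. All data are encoded in binary. As in [1], no directed cycle has transit time zero. The network is *lossy* if all gains are at most 1.

Consider measurable rates $f_a:\mathbb R\to[0,u_a]$ that vanish outside $[0,T-\tau_a)$. Put
$$F_a(\theta)=\int_{-\infty}^{\theta}f_a,\qquad B_i(\theta)=\sum_{a\text{ into }i}\gamma_aF_a(\theta-\tau_a)-\sum_{a\text{ out of }i}F_a(\theta).$$
The rates form a *preflow* if $B_i\ge0$ at every intermediate node, and a *flow* if also $B_i(T)=0$ there. A flow is *storage-free* if $B_i\equiv0$ at every intermediate node.

The *value* is $|f|=B_d(T)$ and the *supply* is $-B_s(T)$. Let $\mathrm{OPT}$ be the maximum value of a flow, and let $S^*(b,T)$ be the minimum supply of a flow of value $b$.

### Previous results

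Groß and Skutella [6] introduced the problem. They gave an FPTAS for lossy networks in which the loss per unit of time is the same on all arcs. They also proved inapproximability, but for implicitly encoded gains whose binary expansions can be exponentially long. As reported in [1], Groß [5] extended the time condensation of Fleischer and Skutella [3], which relaxes the horizon, to all lossy networks.

To my knowledge, the strongest results are those of Chen et al. [1]:

* Computing $\mathrm{OPT}$ is NP-hard under binary encoding, even in lossy series-parallel networks (Theorem 3.3).
* The minimum supply is attained by a storage-free flow, which in lossy networks can use only simple paths (Theorems 4.2 and 4.4). The case of arc costs is left open. For unit gains, storage-free minimum-cost flows are due to [3].
* In **lossy** networks, a storage-free flow of value $b$, supply at most $S^*(b,T)$ and horizon $(1+\varepsilon)T$ can be computed in fully polynomial time (Theorem 5.1). Hence one can deliver $(1-\varepsilon)\mathrm{OPT}$ **by time $(1+\varepsilon)T$** (Corollary 5.2).

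### New results

**Theorem 1.** *For arbitrary gains and every $\varepsilon\in(0,1)$, a flow with horizon $T$ and value at least $(1-\varepsilon)\mathrm{OPT}$ can be computed deterministically, in time polynomial in the input size and $1/\varepsilon$. Its rates are explicit piecewise constant functions.*

Together with the NP-hardness in [1], this settles the approximability of the problem in this model.

Approximating the value is stronger than relaxing the horizon. Stretching a flow in time by a factor $\beta\ge1$ gives a flow with $\beta$ times the value and $\beta$ times the horizon. In the other direction, a flow with a longer horizon may rely entirely on paths that miss the deadline.

**Theorem 2.** *For every flow there is a storage-free flow with the same horizon and the same total $F_a(T)$ on every arc. This holds for arbitrary gains and any number of sources and sinks.*

Thus storage is unnecessary whenever the objective and the side constraints depend only on arc totals. This covers supplies, demands, budgets, and arc costs of either sign, linear or not.

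**Theorem 3.** *For arbitrary gains, rational $0<b\le\mathrm{OPT}$ and $\varepsilon,\zeta\in(0,1)$, one can compute a storage-free flow with value $b$, horizon $(1+\varepsilon)T$ and supply at most $S^*(b,T)+\zeta$. Its rates are piecewise polynomial. The running time is polynomial in the input size, $1/\varepsilon$ and $\log(1/\zeta)$.*

The term $\zeta$ cannot be avoided with rational output. Take arcs $s\to i\to d$ with gain 1 and transit time 0, and a loop at $i$ with gain 2 and transit time 1, all of capacity 1. Then $S^*(1,T)\le2^{1-T}$, and a positive rational this small has exponential encoding length.

The flow in Theorem 1 may use storage, and that theorem imposes no supply budget. I do not know whether the exact horizon of Theorem 1 can be combined with the other guarantees of Theorem 3.

### Outline of the proof of Theorem 1

A useful walk can have exponentially many arcs, for example when it repeats a cycle of gain $1+2^{-n}$. So neither gains nor transit times can be rounded coarsely. We keep both exact and proceed as follows.

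1. Compute polynomially many *critical times*, at which the amount deliverable to some node along a single walk roughly doubles (Section 4).
2. Show by duality that some near-optimal flow has no large bursts away from these times (Section 5).
3. Average that flow onto a grid refined geometrically around the critical times. Small reserves at the nodes absorb the error (Section 6).
4. Optimize over the grid by linear programming, and remove leftover inventory (Section 7).

## 2. Removing storage

Call rates *discrete* if they are constant on each interval $[k,k+1)$, $k\in\mathbb Z$. Averaging over these intervals makes any flow discrete and preserves its arc totals.

Fix weights $\kappa\in\mathbb R^A$ and bounds $0\le\hat u_a(\theta)\le u_a$ for integers $\theta$. Consider maximizing $\sum_a\kappa_aF_a(T)$ over discrete storage-free flows with $f_a(\theta)\le\hat u_a(\theta)$. By linear programming duality, the maximum equals the minimum of
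$$D(\pi)=\sum_{a=(i,j)}\ \sum_{\theta=0}^{T-1-\tau_a}\hat u_a(\theta)\bigl(\kappa_a+\gamma_a\pi_j(\theta+\tau_a)-\pi_i(\theta)\bigr)_+ .\tag{1}$$
Here $\pi_i:\{0,\dots,T-1\}\to\mathbb R$ is arbitrary at intermediate nodes and zero at sources and sinks.

**Proof of Theorem 2.** We use a rearrangement argument of the classical kind [8]. Take $\hat u_a(\theta)=u_a$, fix $\kappa$, and let $\pi$ minimize (1). We claim that sorting every $\pi_i$ into nonincreasing order does not increase $D$.

The term of $a=(i,j)$ equals $u_a\int_{\mathbb R}N(p)\,dp$, where $N(p)$ counts the $\theta\in\{0,\dots,T-1-\tau_a\}$ with
$$\pi_i(\theta)\le p<\kappa_a+\gamma_a\pi_j(\theta+\tau_a).$$
Let $X$ and $Y$ be the numbers of entries of $\pi_i$ and of $\kappa_a+\gamma_a\pi_j$, respectively, that exceed $p$. Then $N(p)\ge(Y-\tau_a-X)_+$, with equality when both sequences are nonincreasing. Sorting preserves $X$ and $Y$, which proves the claim.

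So assume that $\pi$ is sorted, and let $f$ be any flow. At an intermediate node, summation by parts gives
$$\sum_{\theta=0}^{T-1}\pi_i(\theta)\bigl(B_i(\theta+1)-B_i(\theta)\bigr)=\sum_{\theta=1}^{T-1}\bigl(\pi_i(\theta-1)-\pi_i(\theta)\bigr)B_i(\theta)\ge0 .$$
Add these sums to $\sum_a\kappa_aF_a(T)$ and collect the terms by arcs. Since $0\le F_a(\theta+1)-F_a(\theta)\le u_a$, we obtain $\sum_a\kappa_aF_a(T)\le D(\pi)$.

Hence no linear functional separates $(F_a(T))_{a\in A}$ from the polytope of arc totals of discrete storage-free flows. The vector therefore lies in that polytope. ∎

The time-expanded network is acyclic, so a discrete flow decomposes into flows along timed $s$–$d$ walks, possibly with waiting. The argument of [1, Theorem 4.4] now extends to costs.

**Corollary.** *In a lossy network with nonnegative linear arc costs, every feasible demand has a minimum-cost flow that is storage-free and uses only simple paths.*

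*Proof.* Among minimum-cost flows, choose one minimizing $\sum_aF_a(T)$. By the preceding proof we may take it discrete and storage-free. Suppose a walk in its decomposition contains a cycle. Replace the cycle by waiting, and multiply the flow on the earlier part of the walk by the gain of the cycle. The value is unchanged, no arc total increases, and some total decreases. This is a contradiction. ∎

## 3. Notation and two tools

Assume that $1/\varepsilon$ is an integer and at least 10. Write $\operatorname{dist}$ for shortest transit times, and $\log$ for the binary logarithm. Delete all nodes that lie on no $s$–$d$ walk. Assume $\operatorname{dist}(s,d)<T$, since otherwise $\mathrm{OPT}=0$.

Let $L\ge4$ be the least integer for which $U=2^L$ is at least each of
$$n,\quad m,\quad T,\quad 1/\varepsilon,\quad u_a,\quad 1/u_a\ \ (a\in A),\quad \prod_{a\in A}\max\{\gamma_a,1/\gamma_a\}.$$
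Then $L$ is polynomially bounded. A walk of transit time less than $T$ has fewer than $nT\le U^2$ arcs.

For a walk $P=(a_1,\dots,a_r)$, let $\tau(P)$ be its transit time and $P_k$ its prefix with $k$ arcs. Put
$$g_k=\gamma_{a_k}\cdots\gamma_{a_r},\qquad g_{r+1}=1,\qquad c(P)=\sum_{k=1}^r\frac1{u_{a_k}g_k}.$$
Every nonempty walk has $c(P)\ge U^{-2}$, and every simple path has $c(P)\le U^3$.

Suppose we feed $P$ from time 0 onwards, without waiting, so that flow reaches its end at rate $1/c(P)$. The rate on arc $a$ is then
$$h^P_a(\theta)=\frac1{c(P)}\sum_{k:\ a_k=a,\ \tau(P_{k-1})\le\theta}\frac1{g_k}\ \le\ u_a .$$
Feeding a shortest $s$–$d$ path for one time unit shows that $\mathrm{OPT}\ge U^{-3}$.

For $j\ne s$, define
$$M_j(\theta)=\max_{P:\ s\text{–}j\text{ walk}}\frac{(\theta-\tau(P))_+}{c(P)} .$$
This function is nondecreasing, and $M_j(T)\le U^3$.

**First tool: convex minimization.** We use the following consequence of [7, Theorem 4.3.13]. Suppose a convex function on $\mathbb R^k$ is $2^N$-Lipschitz and can be evaluated at rational points, to any number of bits, in polynomial time. Then its minimum over $[-2^N,2^N]^k$ can be attained to within $2^{-N}$ by a rational point computable in time polynomial in $k$, $N$ and the size of the function's description.

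Our evaluations reduce to approximating the maximum of a rational univariate polynomial on a rational interval. Sturm sequences and bisection do this in polynomial time.

**Second tool: Landau's kernel** [9].

**Lemma 4.** *Let $R\ge1$ and $0<\omega<1$. There are an integer $N$, polynomial in $R$ and $\log(1/\omega)$, and a probability density $\rho$ on $[-1,1]$ with the following property. For every measurable $\phi:\mathbb R\to[0,1]$, the convolution $\rho*\phi$ is within $\omega$ on $[-R,R]$ of a polynomial of degree at most $2N$ whose coefficients have absolute value at most $4RN2^N$.*

*Proof.* Let $k(x)=(1-x^2/(9R^2))^N$, $Z=\int_{-1}^1k$ and $\rho=Z^{-1}k\mathbf 1_{[-1,1]}$. Since $k\ge1/2$ on $[-1/N,1/N]$, we have $Z\ge1/N$. Consider the polynomial
$$x\mapsto Z^{-1}\int_{-2R}^{2R}k(x-y)\phi(y)\,dy .$$
For $|x|\le R$, the part with $|x-y|\le1$ equals $(\rho*\phi)(x)$. The rest lies between 0 and $4RNe^{-N/(9R^2)}$, which is at most $\omega$ for a polynomially large $N$. For $|y|\le2R$, the absolute values of the coefficients of $k(x-y)$, as a polynomial in $x$, sum to at most $2^N$. ∎

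## 4. The critical times

For $X>0$, put $Q_s(X)=0$ and, for $j\ne s$,
$$Q_j(X)=\min\Bigl\{T,\ \min_{P:\ s\text{–}j\text{ walk}}\bigl(\tau(P)+Xc(P)\bigr)\Bigr\}.$$
This is a variant with gains of the quickest path problem [2]. The function $Q_j$ is nondecreasing. Appending an arc $a=(i,j)$ to a walk gives
$$Q_j(\gamma_aX)\le Q_i(X)+\tau_a+X/u_a.\tag{2}$$
The minimizing walk can be exponentially long, so we approximate $Q_j$ through dual potentials.

**Lemma 5.** *Given a node $z\ne s$ and an integer $\ell$ with $|\ell|\le3L$, one can compute in polynomial time a rational $\hat Q_{z,\ell}$ with*
$$Q_z(2^{\ell-2})-1\le\hat Q_{z,\ell}\le Q_z(2^\ell)+1 .$$

*Proof.* Apply Lemma 4 with $R=6L$ and $\omega=1/(10U^3)$. Consider tuples $t=(t_i)_{i\in V}$ of polynomials of degree at most $2N$, with $t_s=0$ and all coefficients bounded by a fixed power of two of polynomial bit length that is at least $4TRN2^N$. Define
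$$\operatorname{viol}(t)=\max_{a=(i,j)}\ \max_{|\lambda|\le5L}\bigl(t_j(\lambda+\log\gamma_a)-t_i(\lambda)-\tau_a-2^\lambda/u_a\bigr)_+,$$
$$\Psi(t)=t_z(\ell)-2U^2\operatorname{viol}(t).$$
The function $\Psi$ is concave in the coefficients, and its Lipschitz constant has polynomial bit length. To evaluate it to any precision, replace $\log\gamma_a$ by a rational approximation and $2^\lambda$ by a rational approximation of a Taylor polynomial.

The first tool therefore gives a number $\tilde\Psi$ with $\max\Psi-\frac12\le\tilde\Psi\le\max\Psi$. We return $\hat Q_{z,\ell}=\min\{T,\tilde\Psi\}$.

*Lower bound.* Let $\bar t_i$ be the convolution of $\rho$ with $\lambda\mapsto Q_i(2^{\lambda-1})$. Since $\rho$ is supported on $[-1,1]$, inequality (2) gives $\operatorname{viol}(\bar t)=0$. Monotonicity gives $\bar t_z(\ell)\ge Q_z(2^{\ell-2})$.

By Lemma 4, some admissible tuple $t$ is within $T\omega$ of $\bar t$ on $[-6L,6L]$. As $|\log\gamma_a|\le L$,
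$$\Psi(t)\ge Q_z(2^{\ell-2})-(1+4U^2)T\omega\ge Q_z(2^{\ell-2})-\tfrac12 .$$

*Upper bound.* We may assume $Q_z(2^\ell)<T$. Let $P$ attain this value, and put $X_k=2^\ell/g_k$. Then
$$X_{k+1}=\gamma_{a_k}X_k,\qquad 2^\ell c(P)=\sum_{k\le r}X_k/u_{a_k}<T .$$
In particular, $X_k\le U^2$ for $k\le r$.

Suppose some $X_k$ is less than $U^{-4}$, and take the last such $k$. Since $X_{r+1}\ge U^{-3}$, we have $k\le r$ and $U^{-4}\le X_{k+1}<U^{-3}$. Replace $P_k$ by a shortest simple path to the same node. The numbers $X$ on the new prefix lie in $[U^{-5},U^{-2}]$, and $\tau(P)+2^\ell c(P)$ increases by at most $X_{k+1}U^3\le1$.

In either case we have a walk $P$ with at most $2U^2$ arcs, with $|\log X_k|\le5L$ throughout, and with $\tau(P)+2^\ell c(P)\le Q_z(2^\ell)+1$. Telescoping at the points $\lambda=\log X_k$ gives, for every $t$,
$$t_z(\ell)\le\tau(P)+2^\ell c(P)+2U^2\operatorname{viol}(t).$$
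Thus $\Psi(t)\le Q_z(2^\ell)+1$. ∎

Let the set $\mathcal C$ of *critical times* consist of $0$, $T$, and all integers in $[0,T]$ within distance 2 of some $\operatorname{dist}(s,j)$ or some $\hat Q_{j,\ell}$ with $|\ell|\le3L$. Then $|\mathcal C|=O(nL)$. Let $\sigma(\theta)$ be the distance from $\theta$ to $\mathcal C$. The function $\sigma$ is 1-Lipschitz.

**Lemma 6.** *For all $j\ne s$ and $\theta\in[0,T]$, we have $M_j(\theta+\sigma(\theta))\le8M_j(\theta)$.*

*Proof.* Let $\theta_1<\theta_2$ be consecutive critical times with $\theta\in[\theta_1,\theta_2]$. Then $\theta+\sigma(\theta)\le\theta_2$.

Suppose $\theta_2=\theta_1+1$. A walk contributing a positive amount to $M_j(\theta+\sigma(\theta))$ has $\tau(P)\le\theta_1$, by integrality. Hence $\sigma(\theta)\le\theta-\tau(P)$, and the claim holds with factor 2.

Now suppose $\theta_2\ge\theta_1+2$ and, for a contradiction, $M_j(\theta_2)>8M_j(\theta_1)$. Then $\theta_2>\operatorname{dist}(s,j)$. The definition of $\mathcal C$ forces $\theta_1\ge\operatorname{dist}(s,j)+1$, so $M_j(\theta_1)\ge U^{-3}$.

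Choose $\ell$ with $4M_j(\theta_1)<2^\ell\le8M_j(\theta_1)$. Then $|\ell|\le3L$, $Q_j(2^{\ell-2})\ge\theta_1$ and $Q_j(2^\ell)\le\theta_2$. By Lemma 5, $\hat Q_{j,\ell}\in[\theta_1-1,\theta_2+1]$. So some integer strictly between $\theta_1$ and $\theta_2$ is critical, a contradiction. ∎

## 5. A near-optimal flow without bursts

This section is used only in the analysis. Its linear programs are finite but may be exponentially large.

**Lemma 7.** *Let $P$ be a walk from $s$ with $\tau(P)<T$, and let $a=(i,j)$ have $\tau_a\ge1$. For all $\theta$ and all $\eta>0$,*
$$\gamma_ah_a^P(\theta-\tau_a)\le2L\,M_j(\theta+\eta)\Bigl(\frac1\eta+\frac1{\tau_a}\Bigr).$$

*Proof.* The left side is a sum over the $k$ with $a_k=a$ and $\tau(P_k)\le\theta$. Since $c(P_k)\le g_{k+1}c(P)$, the term for $k$ is
$$\frac1{g_{k+1}c(P)}\le\frac1{c(P_k)}\le\frac{M_j(\theta+\eta)}{\theta+\eta-\tau(P_k)} .$$
There are at most $T$ such times $\tau(P_k)$, and they are at least $\tau_a$ apart. So the reciprocals of the last denominators sum to at most $1/\eta+(1+\ln T)/\tau_a$. ∎

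**Lemma 8.** *There are a discrete storage-free flow $f$ and weights $\alpha_P\ge0$ on the $s$–$d$ walks with $\tau(P)<T$ such that*
$$|f|\ge(1-6\varepsilon)\mathrm{OPT},\qquad f_a\le\sum_P\alpha_Ph_a^P\quad(a\in A),\qquad\sum_P\alpha_P\le25mL/\varepsilon .$$

*Proof.* We pass to a static problem in which capacity is shared among *prices* instead of times. Its objective is that of Ford and Fulkerson's temporally repeated flows [4].

Partition $(0,\infty)$ into the *bands* $[e^{k\varepsilon^2},e^{(k+1)\varepsilon^2})$, $k\in\mathbb Z$. Give a weight $y_{P,q}\ge0$ to each pair consisting of an $s$–$d$ walk $P$ with $\tau(P)<T$ and a number $q\in[\varepsilon,1]$. The $k$-th *step* of this pair lies on arc $a_k$. It has *weight* $y_{P,q}$, *price* $qg_k$ and *offset* $\tau(P_{k-1})$.

Consider the linear program that maximizes
$$W(y)=\sum_{P,q}y_{P,q}\,(T-\tau(P))$$
subject to the following constraint for every arc $a$ and every band $J$, where $|J|$ is the length of $J$:
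$$\text{the steps on $a$ with price in $J$ have total weight at most }u_a|J|.\tag{3}$$
There are finitely many distinct columns and finitely many nontrivial rows. Keep one copy of each column, and let $y$ be optimal.

**Step 1: $W(y)\ge(1-\varepsilon)\mathrm{OPT}$.**

By duality, there are step functions $w_a\ge0$ on $(0,\infty)$ with $\sum_au_a\int_0^\infty w_a=W(y)$ and
$$\sum_kw_{a_k}(qg_k)\ge T-\tau(P)\quad\text{for every pair }(P,q).\tag{4}$$
Define $t_i(p)$ as the maximum of 0 and all numbers
$$T-\tau(P)-\sum_kw_{a_k}(qg_k),$$
where $P$ is an $i$–$d$ walk, possibly empty, $q\in[\varepsilon,1]$ and $qg_1=p$. These are step functions with bounded support and values in $[0,T]$. We have $t_d=T\mathbf 1_{[\varepsilon,1]}$, and $t_s=0$ by (4). Prepending an arc $a=(i,j)$ to a walk shows
$$t_j(p/\gamma_a)-\tau_a-t_i(p)\le w_a(p).$$

Take a maximum flow, with functions $F_a$ and $B_i$. Since $B_i\ge0$ at intermediate nodes and $B_s(0)=0$,
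$$
\begin{aligned}
(1-\varepsilon)\mathrm{OPT}&\le\sum_{i\in V}\int_0^\infty B_i(t_i(p))\,dp\\
&=\sum_{a=(i,j)}\int_0^\infty\bigl[F_a(t_j(p/\gamma_a)-\tau_a)-F_a(t_i(p))\bigr]\,dp\\
&\le\sum_au_a\int_0^\infty w_a=W(y).
\end{aligned}
$$
In the second line, the factor $\gamma_a$ is absorbed by rescaling $p$. The third line uses that $F_a$ is nondecreasing and $u_a$-Lipschitz.

**Step 2: the weights $\alpha_P$.**

By (3), the steps on $a$ with price at most $p$ have total weight at most $2pu_a$. Delete every pair that has a step of price below $U^{-8}$. This removes weight at most $2U^{-6}$, and so lowers $W$ by at most $2U^{-5}\le\varepsilon\,\mathrm{OPT}$. From now on,
$$W(y)\ge(1-2\varepsilon)\mathrm{OPT}.$$
Every last step has price at most $U$, so $\sum y_{P,q}\le2U^3$.

Let $\Lambda_a$ be the sum of weight divided by price over all steps on $a$. Prices above $U^8$ contribute at most $2U^3\cdot U^2/U^8\le u_a$. At most $12L/\varepsilon^2$ bands meet $[U^{-8},U^8]$. By (3), each contributes at most $(e^{\varepsilon^2}-1)u_a\le2\varepsilon^2u_a$. Hence $\Lambda_a\le25Lu_a$.

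Put
$$\alpha_P=\frac{c(P)}\varepsilon\sum_q\frac{y_{P,q}}q,\qquad H_a=\sum_P\alpha_Ph_a^P .$$
Then $\sum_P\alpha_P=\varepsilon^{-1}\sum_a\Lambda_a/u_a\le25mL/\varepsilon$. Also, $\varepsilon H_a(\theta)$ is the sum of weight divided by price over the steps on $a$ with offset at most $\theta$.

**Step 3: returning to time.**

Use the bounds $\hat u_a(\theta)=\min\{u_a,H_a(\theta)\}$ in (1), with the value as the objective. This amounts to taking $\kappa=0$, $\pi_s=0$ and $\pi_d=1$. Then $D(\pi)=\sum_{a,\theta}\hat u_a(\theta)|E_a(\theta)|$, where for $a=(i,j)$
$$E_a(\theta)=\{p:\ \pi_i(\theta)\le p<\gamma_a\pi_j(\theta+\tau_a)\}.$$
It suffices to prove $D(\pi)\ge e^{-4\varepsilon}W(y)$ for every such $\pi$.

Fix a pair $(P,q)$, an integer $\theta_0\in[0,T-\tau(P))$ and a number $\xi\in(0,\varepsilon)$. Follow $P$ from time $\theta_0$ without waiting. At its $k$-th node, compare the current value of $\pi$ with $e^{-\xi}qg_k$. The value of $\pi$ is smaller at $s$ and larger at $d$. Hence, for some $k$,
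$$e^{-\xi}qg_k\in E_{a_k}\bigl(\theta_0+\tau(P_{k-1})\bigr).$$

If $\xi$ is uniformly distributed, then $p=e^{-\xi}qg_k$ has density $1/(\varepsilon p)$ on $[e^{-\varepsilon}qg_k,qg_k]$. Average over $\xi$, sum over $\theta_0$, and sum over the pairs with their weights. This gives
$$W(y)\le\sum_{a,\theta}\int_{E_a(\theta)\cap(0,\infty)}\psi_a(\theta,p)\,dp,$$
where $\varepsilon p\,\psi_a(\theta,p)$ is the total weight of the steps on $a$ with offset at most $\theta$ and price in $[p,e^\varepsilon p]$.

The description of $H_a$ in Step 2 gives $\psi_a(\theta,p)\le e^\varepsilon H_a(\theta)$. Constraint (3) gives
$$\psi_a(\theta,p)\le u_a\,\frac{e^{\varepsilon+\varepsilon^2}-e^{-\varepsilon^2}}\varepsilon\le u_a(1+2\varepsilon)e^{\varepsilon+\varepsilon^2}\le e^{4\varepsilon}u_a .$$
Thus $\psi_a(\theta,p)\le e^{4\varepsilon}\hat u_a(\theta)$, and $W(y)\le e^{4\varepsilon}D(\pi)$. ∎

## 6. Moving the flow to a polynomial grid

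Put
$$\delta=\frac{\varepsilon^2}{10^5\,nm^2L^3}.$$
Bisect each interval between consecutive critical times. Cut each half at distances $\frac14,\frac12,1,2,4,\dots$ from its critical endpoint. The piece touching that endpoint is an *end cell*. Divide every other piece into $\delta^{-2}$ equal *regular cells*.

The resulting grid has $O(nL^2\delta^{-2})$ cells. A regular cell of length $\Delta$ satisfies
$$\Delta\le\delta^2\sigma(x)\quad\text{for every $x$ in the cell}.\tag{5}$$

For a function $F$, let $\mathcal SF(x)$ be its mean over the *window* $[x+\delta\sigma(x),\,x+2\delta\sigma(x)]$, that is,
$$\mathcal SF(x)=\int_1^2F\bigl(x+\xi\delta\sigma(x)\bigr)\,d\xi .$$
Let $\mathcal AF$ be the function on $[0,T]$ that agrees with $\mathcal SF$ at the grid points and is linear on each cell. The operator $\mathcal A$ is linear. Statements about derivatives below hold almost everywhere.

**Lemma 9.** *Let $F$ be Lipschitz and nondecreasing.*

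*(a) If $F$ is linear between consecutive integers, then $F(\theta)\le\mathcal AF(\theta)\le F(\theta+3\delta\sigma(\theta))$.*

*(b) If $F'\le u$, then $0\le(\mathcal AF)'\le(1+2\delta)u$.*

*(c) If $\theta$ is interior to a regular cell and $F'\le\mu$ on $[\theta,\theta+3\delta\sigma(\theta)]$, then*
$$|(\mathcal AF)'(\theta)-\mathcal A(F')(\theta)|\le6\delta\mu .$$

*Proof.* If $x$ and $\theta$ lie in the same regular cell, then (5) shows that the window of $x$ lies in $[\theta,\theta+3\delta\sigma(\theta)]$. This proves (a) on regular cells. On an end cell, $\sigma$ is linear and all windows lie between the same two consecutive integers. Hence $\mathcal AF(\theta)=F(\theta+\frac32\delta\sigma(\theta))$ there, and (a) follows.

For (b), each map $x\mapsto x+\xi\delta\sigma(x)$ is increasing and $(1+2\delta)$-Lipschitz.

For (c), let $x$ lie in the cell of $\theta$. Differentiating under the integral gives
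$$|(\mathcal SF)'(x)-\mathcal S(F')(x)|\le2\delta\mu .$$
The windows of any two points of the cell have length at least $\Delta/\delta$, and their corresponding endpoints differ by at most $2\Delta$. The uniform distributions on them therefore have total variation distance at most $4\delta$. Thus $\mathcal S(F')$ varies by at most $4\delta\mu$ on the cell.

Finally, $(\mathcal AF)'(\theta)$ is the mean of $(\mathcal SF)'$ over the cell, while $\mathcal A(F')(\theta)$ is a convex combination of the values of $\mathcal S(F')$ at its endpoints. ∎

**Lemma 10.** *There is a preflow of value at least $(1-8\varepsilon)\mathrm{OPT}$ whose rates are constant on every cell.*

*Proof.* **Adding reserves.** For each intermediate node $j$ and each integer $\ell\in[-2L,3L]$, consider the $s$–$j$ walks with $c(P)\le2^\ell$ and $\tau(P)<T$. If there are any, select one of minimum transit time. At most $6nL$ walks are selected in total.

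For every $s$–$j$ walk $P$ with $\tau(P)<T$, some selected $s$–$j$ walk $P'$ has $\tau(P')\le\tau(P)$ and $c(P')\le2c(P)$. If $c(P)\le U^3$, take $\ell=\lceil\log c(P)\rceil$. Otherwise take $\ell=3L$, for which a shortest simple path is a candidate.

Start with the flow of Lemma 8. Feed each selected walk $P$ during $[0,T-\tau(P))$ so that flow reaches its end at rate $\varepsilon/(6nL\,c(P))$, and store that flow there. Call the resulting discrete rates $f$. They are at most $(1+\varepsilon)u_a$. At every intermediate node, $B_j$ is nondecreasing and
$$B_j(\theta)\ge\frac\varepsilon{12nL}M_j(\theta)\qquad(0\le\theta\le T).\tag{6}$$

Moreover, $f_a$ is bounded by a combination of the $h_a^P$ with total weight at most $26mL/\varepsilon$. For $a=(i,j)$, let $G_a(\theta)=\gamma_aF_a(\theta-\tau_a)$ be the cumulative arrivals. Put $K=52mL^2/\varepsilon$. If $\tau_a\ge1$, Lemma 7 gives
$$G_a'(x)\le K\,M_j(x+\eta)\Bigl(\frac1\eta+\frac1{\tau_a}\Bigr)\qquad(\eta>0).\tag{7}$$

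**Averaging.** Put $\hat F_a=\mathcal AF_a$ on $[0,T]$, and $\hat F_a=0$ at negative times. By Lemma 9(a), $\hat F_a(0)=0$, $\hat F_a\ge F_a$, and $\hat F_a=F_a(T)$ on $[T-\tau_a,T]$. So the rates $\hat F_a'$ respect the horizon and give the same value as $f$. By Lemma 9(b), they lie in $[0,(1+2\delta)(1+\varepsilon)u_a]$.

Averaging does not commute with transit delays. We claim that the error is small: for every $a=(i,j)$ and $\theta\in[0,T]$,
$$e_a(\theta):=\mathcal AG_a(\theta)-\gamma_a\hat F_a(\theta-\tau_a)\le96\,\delta K M_j(\theta).\tag{8}$$
If $\tau_a=0$, then $e_a=0$. So let $\tau_a\ge1$ and write $\sigma=\sigma(\theta)$. Lemma 9(a) gives
$$e_a(\theta)\le G_a(\theta+3\delta\sigma)-G_a(\theta),\tag{9}$$
which settles the case $\sigma=0$. For $\sigma>0$, apply (7) with $\eta=\sigma/2$ and use Lemma 6. This yields
$$G_a'(x)\le\mu:=8KM_j(\theta)\Bigl(\frac2\sigma+\frac1{\tau_a}\Bigr)\qquad\text{for }x\le\theta+\sigma/2 .$$

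*Case $\tau_a\ge\sigma/2$.* By (9), $e_a(\theta)\le3\delta\sigma\mu\le96\delta KM_j(\theta)$.

*Case $1\le\tau_a<\sigma/2$.* For $0\le\xi\le\tau_a$, put
$$G^\xi(x)=G_a(x+\xi),\qquad\varphi(\xi)=(\mathcal AG^\xi)(\theta-\xi).$$
Since $G^{\tau_a}=\gamma_aF_a$, we have $e_a(\theta)=\varphi(0)-\varphi(\tau_a)$. Also $1<\sigma(\theta-\xi)<3\sigma/2$, so $\theta-\xi$ stays in regular cells. The function $\varphi$ is Lipschitz, and the product rule applied to the interpolation formula gives
$$\varphi'(\xi)=\mathcal A\bigl((G^\xi)'\bigr)(\theta-\xi)-(\mathcal AG^\xi)'(\theta-\xi).$$
Lemma 9(c) applies to $G^\xi$ at $\theta-\xi$ with the bound $\mu$, because it involves $G_a'$ only up to time $\theta+\frac92\delta\sigma$. Hence $|\varphi'|\le6\delta\mu$, and
$$e_a(\theta)\le6\delta\mu\tau_a\le96\delta KM_j(\theta).$$
This proves (8).

**Feasibility.** By linearity, the new inventory at an intermediate node $j$ is
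$$\hat B_j(\theta)=\mathcal AB_j(\theta)-\sum_{a\text{ into }j}e_a(\theta).$$
Lemma 9(a) gives $\mathcal AB_j\ge B_j$. By (6), (8) and the choice of $\delta$,
$$\hat B_j(\theta)\ge\Bigl(\frac\varepsilon{12nL}-96m\delta K\Bigr)M_j(\theta)\ge0 .$$
Dividing all rates by $(1+2\delta)(1+\varepsilon)\le(1+\varepsilon)^2$ restores the capacities. The value is then at least $(1-6\varepsilon)(1+\varepsilon)^{-2}\mathrm{OPT}\ge(1-8\varepsilon)\mathrm{OPT}$. ∎

## 7. Proof of Theorem 1

It remains to remove the inventory left at time $T$.

**Lemma 11.** *A preflow with piecewise constant rational rates and rational breakpoints can be turned, in polynomial time, into a flow of the same value with piecewise constant rates.*

*Proof.* Choose a cutoff $z_j\in[0,T]$ for each intermediate node, and set $z_d=T$. Switch off each arc $a=(i,j)$ from time $z_j-\tau_a$ onwards. This preserves the value. The total arrivals and departures at $j$ become
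$$I_j(z)=\sum_{a\text{ into }j}\gamma_aF_a(z_j-\tau_a),\qquad O_j(z)=\sum_{a=(j,k)}F_a(z_k-\tau_a).$$

If $I_j(z)=O_j(z)$ at every intermediate node, the result is a flow. Indeed, before time $z_j$ the arrivals at $j$ are unchanged and the departures have not increased. From time $z_j$ onwards, the cumulative arrivals equal the total of all departures.

To find such cutoffs, divide $[0,T]$ at all breakpoints of the functions $F_a(\cdot-\tau_a)$. Assign one of the resulting closed intervals to each intermediate node, initially the last one. Minimize $\sum_jz_j$ subject to $I_j(z)\ge O_j(z)$ for all intermediate $j$, with each $z_j$ in its assigned interval. This is a linear program, and initially $z\equiv T$ is feasible.

If some $z_j$ in the computed optimum is positive and equals the left endpoint of its interval, assign the preceding interval to $j$ and solve again. The previous optimum remains feasible. Intervals only move left, so there are polynomially many rounds. The data of each program have polynomial size.

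At termination, suppose $I_j(z)>O_j(z)$. Then $z_j>0$, so $z_j$ is not the left endpoint of its interval. Decreasing it slightly preserves the inequality at $j$ and cannot violate any other. This contradicts optimality. ∎

The algorithm for Theorem 1 is now as follows.

1. Compute $\mathcal C$ by Lemma 5, and build the grid of Section 6.
2. Find a preflow of maximum value among those with constant rates on every cell.
3. Apply Lemma 11.

Step 2 is a linear program with one variable in $[0,u_a]$ for each arc $a$ and each cell. The variable is fixed to zero if the cell overlaps $[T-\tau_a,T]$ in positive length. Each $B_j$ is piecewise linear, with breakpoints among the grid points and their translates by single transit times. It suffices to require $B_j\ge0$ at those points in $[0,T]$.

The program therefore has polynomial size. By Lemma 10, its optimum is at least $(1-8\varepsilon)\mathrm{OPT}$. Rescaling $\varepsilon$ proves Theorem 1. ∎

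## 8. Proof of Theorem 3

Enlarge $U$ so that $U\ge1/b$. Put $S^*=S^*(b,T)\le U^3$, $\beta=1+\varepsilon/2$ and $T'=(1+\varepsilon)T$. Let $\omega=\zeta U^{-C}$, where $C$ is a sufficiently large absolute constant and we may assume that $\zeta$ is a power of two. We stretch and average in time, as in [3], but use Landau's kernel instead of rounding transit times.

**A nearly polynomial flow.** Take a flow $f$ of value $b$ and supply $S^*$. The rates $f_a(\theta/\beta)/\beta$ have the same arc totals and horizon $\beta T$. Their inventories are at least $B_i(\theta/\beta)$, because $(\theta-\tau_a)/\beta\ge\theta/\beta-\tau_a$. So they form a flow for the capacities $u_a/\beta$.

Change the time unit so that $\beta T$ is an integer, and apply Theorem 2. We obtain a storage-free flow $f^0$ with capacities $u_a/\beta$, horizon $\beta T$, value $b$ and supply $S^*$. With $\rho$ from Lemma 4 for $R=8/\varepsilon$, define
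$$f_a^1(\theta)=\int_{-1}^1\rho(\xi)\,f_a^0\bigl(\theta-(1+\xi)\varepsilon T/4\bigr)\,d\xi .$$
This is an average of delayed copies of $f^0$. It is storage-free, has horizon $T'$, and has the same capacity bounds, value and supply. Since $f^0$ decomposes into $s$–$d$ walks, the rate $f^1_a$ on $a=(i,j)$ vanishes outside
$$J_a=\bigl[\operatorname{dist}(s,i),\ T'-\tau_a-\operatorname{dist}(j,d)\bigr).$$

**Computing an approximation.** For a tuple of polynomials $\phi=(\phi_a)$, consider the rates $\phi_a\mathbf 1_{J_a}$. Let $\operatorname{err}(\phi)$ be the largest of the following three quantities:

* the maximum distance of a rate on any arc $a$ from $[0,u_a/\beta]$;
* the essential supremum of $|B_i'|$ over all intermediate nodes;
* the distance of the value from $b$.

This is a convex function of the coefficients, and it can be evaluated as in Section 3.

Choose the accuracy in Lemma 4 to be $\omega^2/(2U^4)$. Approximating $f^1$ then gives a tuple with $\operatorname{err}\le\omega^2$ and supply at most $S^*+\omega$. Its degrees and the logarithm of its coefficient bound are polynomial in $L$, $1/\varepsilon$ and $\log(1/\zeta)$. By the first tool, we can compute a rational tuple $\phi$ with
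$$\operatorname{supply}(\phi)+\operatorname{err}(\phi)/\omega\le S^*+3\omega .$$
Since $\operatorname{supply}(\phi)\ge-2U^2\operatorname{err}(\phi)$, it follows that
$$\operatorname{supply}(\phi)\le S^*+3\omega,\qquad\operatorname{err}(\phi)\le\nu:=4U^3\omega .$$

**Exact repair.** Add $\nu$ to each rate on $J_a$, so that all rates are nonnegative. The net inflow $B_i'$ at an intermediate node now has absolute value at most $\nu'=3U^2\nu$. It vanishes outside $[\operatorname{dist}(s,i),\,T'-\operatorname{dist}(i,d))$.

Throughout this interval, let flow arrive at $i$ at rate $\nu'$ along a shortest simple path from $s$. Let flow leave $i$ at rate $\nu'+B_i'(\theta)\ge0$ along a shortest simple path to $d$, where $B_i'$ is the net inflow before these additions. Neither path flow waits, and both fit within the horizon $T'$. Doing this for every $i$ makes conservation exact.

These repairs change each rate, the value and the supply by at most $U^{O(1)}\omega$. Multiply all rates by the factor $1\pm U^{O(1)}\omega$ that makes the value exactly $b$.

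The capacity slack is $u_a-u_a/\beta\ge U^{-2}/3$. So, for $C$ large enough, all capacities hold and the supply is at most $S^*+\zeta$. The rates are rational piecewise polynomials with polynomially many pieces. ∎

## References

[1] Siyuan Chen, Shengminjie Chen, S. Gao, Z. Jiang, D. Ma and W. Yang. Generalized flows over time: complexity, structure and algorithm. arXiv:2611.02481, 2026.

[2] Y. L. Chen and Y. H. Chin. The quickest path problem. *Computers & Operations Research* 17 (1990), 153–161.

[3] L. Fleischer and M. Skutella. Quickest flows over time. *SIAM Journal on Computing* 36 (2007), 1600–1630.

[4] L. R. Ford and D. R. Fulkerson. Constructing maximal dynamic flows from static flows. *Operations Research* 6 (1958), 419–433.

[5] M. Groß. *Approximation Algorithms for Complex Network Flow over Time Problems.* PhD thesis, TU Berlin, 2014.

[6] M. Groß and M. Skutella. Generalized maximum flows over time. In *Approximation and Online Algorithms (WAOA 2011)*, Springer.

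[7] M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.

[8] G. H. Hardy, J. E. Littlewood and G. Pólya. *Inequalities*, Chapter X. Cambridge University Press, 1934.

[9] E. Landau. Über die Approximation einer stetigen Funktion durch eine ganze rationale Funktion. *Rendiconti del Circolo Matematico di Palermo* 25 (1908), 337–345.
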